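\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[linkcolor=blue,colorlinks=true]{hyperref}

\newtheorem{hyp}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}

\title{Four test functions give the allometric constraints\\ of an energy-structured branching model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Billiard, Brodu, Champagnat and Fritsch studied a branching population whose growth, maintenance, birth and death rates are powers of individual energy. They proved that the exponents are strongly constrained if individuals are mortal and species of every size can survive. We give a short, self-contained proof of their main theorem. Its couplings and martingale estimates are replaced by one elementary identity, applied to four explicit functions. The proof removes the restriction $\alpha\le 1$ on the metabolic exponent. It also shows that the constants of the death, intake and maintenance rates always satisfy the strict inequality $C_\delta<C_\gamma-C_\alpha$.
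\end{abstract}

\section{Introduction}

Across species, many biological rates are well described by powers of body size \cite{Peters}. Write $\alpha,\beta,\gamma,\delta$ for the exponents, or \emph{allometric coefficients}, of metabolism, birth, growth and death. The Metabolic Theory of Ecology \cite{Brown} predicts $\gamma=\alpha$ and $\beta=\delta=\alpha-1$. Billiard, Brodu, Champagnat and Fritsch \cite{BBCF} asked how much of this follows, in an individual-based model, from two requirements: individuals die, and a well-fed species can persist whatever its energy at birth $x_0$. (Models of this kind are also the subject of the thesis \cite{Brodu}.) Their main theorem \cite[Theorem~2]{BBCF} states that, for $\alpha\le1$, the predicted values of $\gamma$ and $\delta$ are forced, while $\beta$ either equals $\alpha-1$ or exceeds it by an explicit gap.

The proof in \cite{BBCF}, the only one we know, analyses trajectories. It uses three constructions of the individual process, several couplings, a decomposition according to the maximal energy reached, and martingale estimates for two rescalings. We work instead with differential inequalities in the energy variable. A supersolution bounds the mean number of offspring, and a non-zero bounded subsolution shows that an individual can live forever. Each constraint then takes a few lines of calculus.

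We keep several ideas from \cite{BBCF}: the birth operator $K$, the reduction to a Galton--Watson process, the argument for $\gamma=\alpha$, the limits $x_0\to0$ and $x_0\to+\infty$, and the separation of the cases $\beta\le\alpha$ and $\beta>\alpha$. Our comparison lemma is a case of the classical Foster--Lyapunov method \cite{MT}, and we prove it directly. Power functions are standard test functions for growth-fragmentation models \cite{Bouguet,BCGM}, as is the identity when mass is conserved \cite{VW}. Our contribution is a choice of test functions that yields the whole theorem.

Section~\ref{sec:model} recalls the model and Section~\ref{sec:result} states the result. In Section~\ref{sec:discussion}, we interpret the test functions and compare the two proofs. Section~\ref{sec:proofs} contains the proof. It uses no result of \cite{BBCF}, and the only theorem it quotes is the extinction criterion for Galton--Watson processes.

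\section{Description of the model}
\label{sec:model}

The model and the three assumptions below are those of \cite[Section~2]{BBCF}.

\subsection{The allometric setting}

Let $\beta,\delta\in\mathbb{R}$ and $\alpha,\gamma,C_\alpha,C_\beta,C_\gamma,C_\delta>0$. Let $\phi$ be continuous and increasing on $[0,+\infty[$, with $\phi(0)=0$ and limit $1$ at $+\infty$. Given an energy at birth $x_0>0$ and a resource level $R\ge0$, the birth rate, death rate and net growth speed at energy $x>0$ are
\[
b(x):=\one_{\{x>x_0\}}C_\beta x^\beta,\qquad d(x):=C_\delta x^\delta,\qquad g(x):=\phi(R)C_\gamma x^\gamma-C_\alpha x^\alpha .
\]
The dependence on $x_0$ and $R$ is left implicit throughout.

\subsection{Individual trajectories}

Let $A_x$ be the solution of $A'=g(A)$, $A(0)=x$ in $]0,+\infty[$, on its maximal interval $[0,t_{\max}(x)[$. An individual with initial energy $x$ follows $A_x$ until its first jump, which occurs at rate $b+d$. A jump from energy $y$ is a birth with probability $b(y)/(b(y)+d(y))$, and a death otherwise. After a birth, the parent starts afresh from $y-x_0$. An individual is also removed, without being counted as dead, if its energy reaches $0$ or $+\infty$ or if its jump times accumulate.

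We write $\mathbb{P}_x$ for the law of this trajectory, $N$ for its total number of births, and $m(x):=\mathbb{E}_x(N)$. For measurable $f\ge0$, set
\[
Kf(x):=\int_0^{t_{\max}(x)} b(A_x(t))\,e^{-\int_0^t(b+d)(A_x(s))\,\mathrm{d}s}\,f(A_x(t)-x_0)\,\mathrm{d}t .
\]
Here and below, $b(y)f(y-x_0)$ means $0$ when $y\le x_0$. Thus $Kf(x)$ is the expectation of $f$ at the parent's energy just after its first birth, on the event $\{N\ge1\}$. Since the parent then starts afresh,
\begin{equation}\label{eq:mean}
\mathbb{P}_x(N\ge n)=K^n\one(x)\qquad\text{and}\qquad m=\sum_{n\ge1}K^n\one .
\end{equation}

\begin{hyp}[\textbf{Behaviour near $0$}]\label{A1}
For every $x>0$, $\displaystyle\int_0^{x}\frac{d(y)}{C_\alpha y^\alpha}\,\mathrm{d}y=+\infty$.
\end{hyp}

\begin{hyp}[\textbf{Behaviour near $+\infty$}]\label{A2}
Whenever $x_0>0$, $R\ge0$ and $x>0$ are such that $g>0$ on $[x,+\infty[$,
\[
\lim_{n\to+\infty}K^n\one(x)=0\qquad\text{and}\qquad\int_x^{+\infty}\frac{b(y)+d(y)}{g(y)}\,\mathrm{d}y=+\infty .
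\]
\end{hyp}

\subsection{The population process}

The population starts from finitely many individuals. Each birth adds an individual with energy $x_0$, and individuals follow independent trajectories. We say that the population \emph{survives} if it is non-empty at all times.

\begin{hyp}[\textbf{Supercriticality}]\label{A3}
For every $x_0>0$, the following holds for all large enough $R$. From any finite initial population in which a birth has positive probability, the jump times almost surely do not accumulate, and the population survives with positive probability.
\end{hyp}

\section{Main result}
\label{sec:result}

\begin{theorem}\label{thm}
Let $\alpha>0$. Under Assumptions~\ref{A1}, \ref{A2} and~\ref{A3}, we have
\[
\gamma=\alpha,\qquad\delta=\alpha-1,\qquad C_\gamma-C_\alpha>C_\delta>0,
\]
and either
\begin{equation}\label{eq:I1}
\beta=\alpha-1\quad\text{and}\quad C_\beta>C_\delta,
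\end{equation}
or
\begin{equation}\label{eq:I2}
\beta\ge\alpha-1+\frac{C_\delta}{C_\gamma-C_\alpha}.
\end{equation}
\end{theorem}

\noindent\textbf{Remark:} The alternatives \eqref{eq:I1} and \eqref{eq:I2} are called the $I_1$ and $I_2$ cases in \cite{BBCF}. Theorem~\ref{thm} contains \cite[Theorem~2]{BBCF}. That theorem assumes $\alpha\le1$, and concludes only $C_\gamma>C_\alpha$ in the first case and $C_\gamma-C_\alpha\ge C_\delta$ in the second. For $\alpha>1$, Theorem~\ref{thm} excludes the region with $\delta<\alpha-1$ left open by \cite[Theorem~3]{BBCF}.

\section{Discussion}
\label{sec:discussion}

\subsection{Meaning of the test functions}

Give a value $V(x)\ge0$ to an individual with energy $x$, a newborn being worth $V(x_0)=1$. Suppose that at every energy, the value created by growth and reproduction is on average at most the value destroyed by death. Then a newborn has at most one child on average, and the species disappears. For instance, $V(x)=x/x_0$ is conserved at births. With this choice, the inequality $C_\gamma-C_\alpha>C_\delta$ says that feeding must bring in energy faster than maintenance and deaths remove it.

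Three of our functions are of this kind. The other one, listed first below, detects immortal individuals. In the table, $u_+:=\max(u,0)$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Conclusion & Test function & Replaces, in \cite{BBCF}\\
\hline
$\delta\ge\alpha-1$ if $\beta\le\alpha$ & $(1-(a/x)^{\alpha-1-\delta})_+$ & Section 5.9, Appendix B\\
$\delta\ge\alpha-1$ if $\beta>\alpha$ & $(x/x_0)^k$, affine beyond $2x_0$ & Sections 5.8.1, 5.8.2\\
$C_\gamma-C_\alpha>C_\delta$ & $x/x_0$ & Section 5.8.3\\
\eqref{eq:I1} or \eqref{eq:I2} & $(x/x_0)^{(\beta-\alpha+1)_+}$ & Sections 5.6, 5.7\\
\hline
\end{tabular}
\end{center}

\subsection{Perspectives}

Conjecture~1 of \cite{BBCF} proposes a necessary and sufficient condition for Assumptions~\ref{A1}--\ref{A3}. In the $I_1$ case it requires $C_\delta<C_\gamma-C_\alpha$, on numerical evidence, and Theorem~\ref{thm} proves that this is necessary. In the $I_2$ case it allows $C_\delta=C_\gamma-C_\alpha$, and Theorem~\ref{thm} shows that this boundary must be removed. We do not study sufficient conditions here.

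\section{Proofs}
\label{sec:proofs}

\subsection{Plan of the proof of Theorem~\ref{thm}}
\label{sec:plan}

Set $C:=C_\gamma-C_\alpha$ and $p:=\beta-\alpha+1$. Under Assumptions~\ref{A1}--\ref{A3}, we prove five points.
\begin{itemize}
\item[\textbf{1.}] $\gamma=\alpha$, $C>0$ and $\delta\le\alpha-1$.
\item[\textbf{2.}] If $\beta\le\alpha$, then $\delta\ge\alpha-1$.
\item[\textbf{3.}] If $\beta>\alpha$, then $\delta\ge\alpha-1$.
\item[\textbf{4.}] $C>C_\delta$.
\item[\textbf{5.}] $C_\beta x_0^{p}+Cp_+>C_\delta$ for every $x_0>0$.
\end{itemize}
Points \textbf{1} to \textbf{4} give the first assertion of the theorem, and point \textbf{5} gives the alternative. Indeed, letting $x_0\to+\infty$ excludes $p<0$. If $p=0$, we get \eqref{eq:I1}. If $p>0$, letting $x_0\to0$ gives $Cp\ge C_\delta$, which is \eqref{eq:I2}.

\subsection{An extinction criterion}

\begin{lemma}\label{lem:ext}
Suppose that Assumptions~\ref{A1} and~\ref{A2} hold. If there is $x_0>0$ such that, for all large $R$,
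\[
m(x_0)\le1\qquad\text{and}\qquad\mathbb{P}_{2x_0}(N<+\infty)=1,
\]
then Assumption~\ref{A3} fails.
\end{lemma}

\begin{proof}
We first check that a living individual almost surely jumps again, that is,
\[
\int_0^{t_{\max}(x)}(b+d)(A_x(t))\,\mathrm{d}t=+\infty\qquad\text{for all }x>0 .
\]
The flow $A_x$ is monotone, so it has a limit $z\in[0,+\infty]$ at $t_{\max}(x)$. If $0<z<+\infty$, then $t_{\max}(x)=+\infty$, and the integral diverges because $d(z)>0$. Otherwise, substitute $y=A_x(t)$. For $z=+\infty$, we get the integral of Assumption~\ref{A2}. For $z=0$, we get at least the integral of Assumption~\ref{A1}, because $0<-g(y)\le C_\alpha y^\alpha$ on $]0,x]$. Hence, almost surely, an individual with finitely many children dies in finite time.

Now take $R$ large and start from one individual with energy $2x_0$. It has finitely many children, and at least one with positive probability. Each child is the root of a Galton--Watson tree whose offspring law is that of $N$ under $\mathbb{P}_{x_0}$. This law has mean at most $1$, and gives positive mass to $0$ because $d>0$. A Galton--Watson tree with these two properties is almost surely finite \cite[Chapter~I, Section~5]{AN}. So finitely many individuals are ever born, each dies in finite time, and the population almost surely does not survive.
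\end{proof}

\subsection{Proof of 1.\ in Section~\ref{sec:plan}}

Assumption~\ref{A1} says that $y^{\delta-\alpha}$ is not integrable at $0$, that is, $\delta\le\alpha-1$.

Suppose that $\gamma\neq\alpha$ or $C\le0$. Then $C_\gamma x^\gamma\le C_\alpha x^\alpha$ for all small $x$ or for all large $x$. We can therefore choose $x_0$ such that $g\le0$ on $[x_0,2x_0]$ for every $R$. A newborn never exceeds the energy $x_0$, so $m(x_0)=0$. An individual starting from $2x_0$ stays in $]0,2x_0]$, where $b/(b+d)$ is bounded by some $\rho<1$, so $\mathbb{P}_{2x_0}(N\ge n)\le\rho^n\to0$. By Lemma~\ref{lem:ext}, this contradicts Assumption~\ref{A3}.\qed

\medskip
From now on, we thus have
\[
g(x)=C_Rx^\alpha,\qquad\text{where}\quad C_R:=\phi(R)C_\gamma-C_\alpha\le C\quad\text{and}\quad\lim_{R\to+\infty}C_R=C>0 .
\]

\subsection{A comparison lemma}

A \emph{test function} is a non-negative, non-decreasing, continuous and piecewise $\mathcal{C}^1$ function on $]0,+\infty[$. For such a function $V$ and $c>0$, set
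\[
\LL_cV(x):=c\,x^\alpha V'(x)-b(x)\big(V(x)-V(x-x_0)\big)-d(x)V(x).
\]
Inequalities involving $V'$ are only required outside a finite set.

\begin{lemma}\label{lem:comp}
Fix $x_0>0$ and $R$ such that $c:=C_R>0$, and let $V$ be a test function.
\begin{itemize}
\item[(i)] If $\LL_cV+b\le0$, then $m\le V$.
\item[(ii)] Under Assumption~\ref{A2}, if $\LL_cV\ge0$ and $V\le1$, then $V\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $x>0$ and let $S(y):=\exp\big(-\int_x^y(b+d)/g\big)$ for $y\ge x$. The substitution $y=A_x(t)$ gives
\[
Kf(x)=\int_x^{+\infty}\frac{S(y)}{g(y)}\,b(y)f(y-x_0)\,\mathrm{d}y .
\]
Integrating $(SV)'=\frac Sg\big(gV'-(b+d)V\big)$ from $x$ to $z>x$, we obtain
\begin{equation}\label{eq:id}
V(x)=S(z)V(z)+\int_x^z\frac{S(y)}{g(y)}\Big(b(y)V(y-x_0)-\LL_cV(y)\Big)\,\mathrm{d}y .
\end{equation}

(i) Drop the term $S(z)V(z)\ge0$ in \eqref{eq:id}, use $-\LL_cV\ge b$ and let $z\to+\infty$. This gives $V\ge K\one+KV$. By induction, $V\ge K\one+\dots+K^n\one$ for every $n$, so $V\ge m$ by \eqref{eq:mean}.

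(ii) Here \eqref{eq:id} gives $V(x)\le S(z)+KV(x)$, and $S(z)\to0$ as $z\to+\infty$ by Assumption~\ref{A2}. Thus $V\le KV$. By induction, $V\le K^nV\le K^n\one$, which tends to $0$ by Assumption~\ref{A2}.
\end{proof}

\begin{corollary}\label{cor}
Under Assumptions~\ref{A1}--\ref{A3}, for any $x_0>0$, no test function $V$ satisfies
\[
V(x_0)=1\qquad\text{and}\qquad\LL_CV+b\le0 .
\]
\end{corollary}

\begin{proof}
Suppose that $V$ does. For all large $R$ we have $0<C_R\le C$, and then $\LL_{C_R}V\le\LL_CV$ because $V'\ge0$. Lemma~\ref{lem:comp}(i) gives $m(x_0)\le1$ and $m(2x_0)<+\infty$. By Lemma~\ref{lem:ext}, Assumption~\ref{A3} fails.
\end{proof}

\subsection{Proof of 2.\ in Section~\ref{sec:plan}}

Suppose that $\beta\le\alpha$ and $\varepsilon:=\alpha-1-\delta>0$. Fix $R$ with $c:=C_R>0$. Choose $x_0\le1/2$ small enough and $a\ge1$ large enough that
\[
2^{1+\varepsilon}C_\beta x_0\le\frac c2\qquad\text{and}\qquad\frac c2\,\varepsilon a^\varepsilon\ge C_\delta ,
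\]
and consider the test function
\[
V(x):=\big(1-(a/x)^\varepsilon\big)_+\le1 .
\]
For $x<a$, we have $\LL_cV(x)=0$. Let $x>a$. Then $b(x)\le C_\beta x^\alpha$ because $x\ge1$. Also $x-x_0\ge x/2$, so on $[x-x_0,x]$ the derivative of $V$ is at most $\varepsilon a^\varepsilon(x/2)^{-1-\varepsilon}=2^{1+\varepsilon}V'(x)$. Since $x^\alpha V'(x)=\varepsilon a^\varepsilon x^\delta$, we get
\[
\LL_cV(x)\ge\big(c-2^{1+\varepsilon}C_\beta x_0\big)x^\alpha V'(x)-d(x)\ge\Big(\frac c2\,\varepsilon a^\varepsilon-C_\delta\Big)x^\delta\ge0 .
\]
As $V\not\equiv0$, this contradicts Lemma~\ref{lem:comp}(ii).\qed

\subsection{Proof of 3.\ in Section~\ref{sec:plan}}

Suppose that $\beta>\alpha$ and $\varepsilon:=\alpha-1-\delta>0$. Set $k:=(C_\delta/C)(2x_0)^{-\varepsilon}$, with $x_0$ small enough that $k\ge2$, and
\[
V(x):=\begin{cases}(x/x_0)^k&\text{if }x\le2x_0,\\[2pt] 2^k+2(x/x_0-2)&\text{if }x\ge2x_0.\end{cases}
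\]
This is a test function with $V(x_0)=1$. We show that $\LL_CV+b\le0$ when $x_0$ is small, which contradicts Corollary~\ref{cor}.

\medskip\noindent\textbf{Low energies: $x<2x_0$.} By the choice of $k$,
\[
Cx^\alpha V'(x)=C_\delta(2x_0)^{-\varepsilon}x^{\alpha-1}V(x)\le C_\delta x^{\alpha-1-\varepsilon}V(x)=d(x)V(x).
\]
If $b(x)\ne0$, then $y:=x/x_0>1$ and $V(x)-V(x-x_0)=y^k-(y-1)^k\ge1$. Hence $\LL_CV(x)+b(x)\le0$.

\medskip\noindent\textbf{High energies: $x>2x_0$.} We have $V'\ge2/x_0$ on $[x_0,+\infty[$, so $V(x)-V(x-x_0)\ge2$. Since $V(x)\ge2^k$,
\[
\LL_CV(x)+b(x)\le\frac{2C}{x_0}\,x^\alpha-\big(C_\beta x^\beta+2^kC_\delta x^\delta\big).
\]
As $\delta<\alpha<\beta$, we can write $\alpha=(1-\theta)\beta+\theta\delta$ with $0<\theta<1$. The inequality $u+v\ge u^{1-\theta}v^\theta$ for $u,v>0$ then gives
\[
\LL_CV(x)+b(x)\le\Big(\frac{2C}{x_0}-2^{\theta k}\,C_\beta^{1-\theta}C_\delta^{\theta}\Big)x^\alpha .
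\]
The bracket does not depend on $x$. It is negative for small $x_0$, because $k$ is a fixed positive multiple of $x_0^{-\varepsilon}$, so that $x_0\,2^{\theta k}\to+\infty$ as $x_0\to0$.\qed

\subsection{Proof of 4.\ and 5.\ in Section~\ref{sec:plan}}

By points \textbf{1} to \textbf{3}, we have $d(x)=C_\delta x^{\alpha-1}$. Fix any $x_0>0$.

Take first $V(x):=x/x_0$. The birth terms cancel, and
\[
\LL_CV(x)+b(x)=(C-C_\delta)\,x^\alpha/x_0 .
\]
Corollary~\ref{cor} forces $C>C_\delta$, which is point \textbf{4}.

Take next $V(x):=(x/x_0)^{p_+}$. We have
\[
b(x)=\one_{\{x>x_0\}}\,C_\beta x_0^p\,x^{\alpha-1}(x/x_0)^p\le C_\beta x_0^p\,x^{\alpha-1}V(x).
\]
The birth term in $\LL_CV$ is non-positive because $V$ is non-decreasing, so
\[
\LL_CV(x)+b(x)\le\big(Cp_+-C_\delta+C_\beta x_0^p\big)\,x^{\alpha-1}V(x).
\]
By Corollary~\ref{cor}, the bracket is positive. This is point \textbf{5}, and Theorem~\ref{thm} is proved.\qed

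\end{document}
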